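\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools,dsfont,enumerate,eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}{\mathcal}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fHom}{\operatorname{\mathcal{H}\mathit{om}}}
\newcommand{\gam}{\varGamma}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rmod}{\operatorname{mod}}
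\newcommand{\one}{\mathds 1}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\stmod}{\operatorname{stmod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rh}{\widehat R}
\newcommand{\bft}{\mathbf t}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fQ}{\mathfrak Q}

\title[Locally dualisable representations]{Locally dualisable representations\\ of finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balmer spectrum, dualisable object, finite flat group scheme, lattice, $\pi$-point, stable module category}
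\subjclass[2020]{20C20 (primary); 14L15, 18G80, 20J06 (secondary)}

\begin{document}

\begin{abstract}
We describe the dualisable objects in each local stratum of the stable category of a finite flat group scheme over a commutative noetherian ring. They are detected by a single $\pi$-point, and each is determined by a lattice over a complete local ring. It follows that their Balmer spectrum is the spectrum of the completed cohomology ring. Over a regular ring they are the objects of finite length, and over an excellent regular ring they are finitely built from the local cohomology of lattices. Examples show that these hypotheses cannot be dropped. The description by lattices is new also for finite groups over a field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite flat group scheme over a commutative noetherian ring $A$; a finite group over a field, or over the integers, is an example. The basic representations of $G$ are the lattices, those that are finitely generated and projective over $A$. They generate a tensor triangulated category $\StMod(G,A)$, which is the usual stable module category when $A$ is a field. Barthel, Benson, Iyengar, Krause and Pevtsova \cite{BBIKP} proved that it is stratified by cohomology. Its minimal localising tensor ideals are the categories $\gam_\fp\StMod(G,A)$, with $\fp$ in $\Proj H^*(G,A)$.

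Such a stratum is again a tensor triangulated category, but its unit is seldom compact. The role of the finite dimensional representations then passes to the dualisable objects. For a finite group over a field, Benson, Iyengar, Krause and Pevtsova characterised these objects in \cite{BIKP24} and computed their Balmer spectrum in \cite{BIKP25}. Both proofs reduce to elementary abelian subgroups.

We treat every $G$ and every $A$, by showing that a local dualisable object comes from a formal family of finite dimensional representations. Embed $\Proj H^*(G,A)$ in $\mathbb P^n_A$ by classes $\zeta_0,\dots,\zeta_n$ of the same degree, with $\zeta_0\notin\fp$. Let $(P,\fm)$ be the completed local ring of $\mathbb P^n_A$ at $\fp$, and let $y_1,\dots,y_n\in P$ be the affine coordinates. The Koszul object on the classes $\zeta_i-y_i\zeta_0$ in $H^*(G,P)$ is a $PG$-lattice, which we denote $\kappa$. We write $f_*$ for the right adjoint of base change along $f\colon A\to P$.

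\begin{theorem}\label{th:main}
Let $\fp$ be a point of $\Proj H^*(G,A)$, represented by a $\pi$-point $\alpha\colon K[t]/(t^p)\to KG$. The following are equivalent for $M$ in $\gam_\fp\StMod(G,A)$.
\begin{enumerate}[\quad\rm(1)]
\item $M$ is dualisable in $\gam_\fp\StMod(G,A)$;
\item $\alpha^*(K\otimes_AM)$ is stably finite dimensional;
\item $\kappa\otimes_AM\cong\gam_\fm L$ for some $PG$-lattice $L$.
\end{enumerate}
The lattice $L$ is then unique up to stable isomorphism, and $M\cong f_*\gam_\fm L$. When $A$ is regular these conditions are equivalent to
\begin{enumerate}[\quad\rm(1)]
\item[\rm(4)] $M$ has finite length.
\end{enumerate}
When $A$ is regular and excellent they are also equivalent to
\begin{enumerate}[\quad\rm(1)]
\item[\rm(5)] $M$ lies in $\thick\{\gam_\fp C\mid C\text{ an $AG$-lattice}\}$.
\end{enumerate}
\end{theorem}

The implications (5)$\Rightarrow$(1)$\Rightarrow$(4) always hold, and the hypotheses for their converses are needed. The implication (4)$\Rightarrow$(1) fails at \emph{every} $\fp$ that lies over a singular point of $A$; see Proposition~\ref{pr:singular}. The implication (1)$\Rightarrow$(5) fails for the group of order two over $k[t,\eps]/(\eps^2)$, and for a group scheme over a non-excellent discrete valuation ring; see Section~\ref{se:examples}. This contrasts with the derived category of a commutative noetherian ring, where it always holds \cite{BIKP23,BS}. Hovey and Strickland \cite{HS} found a failure of this kind in stable homotopy theory.

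For a finite group over a field, the equivalence of (1), (2), (4) and (5) is \cite[Theorem~1.1]{BIKP24}, and (2)$\Leftrightarrow$(4) is obtained there for finite group schemes over a field. Maillard and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} have since shown that the analogues of (1), (4) and (5) agree in any noetherian rigidly compactly generated category whose compact objects have a strong generator. That covers finite group schemes over a field, and certain group schemes over regular rings. By Proposition~\ref{pr:singular} this route is closed over singular rings. Our proof makes no use of strong generation.

Condition (3) is new already over a field, where it takes a concrete form.

\begin{corollary}\label{co:field}
Let $A=k$ be a field, and $E$ the injective hull of the $P$-module $P/\fm$. Up to stable isomorphism, the dualisable objects of $\gam_\fp\StMod kG$ are precisely the modules $L\otimes_PE$, where $L$ is a $PG$-lattice on which the classes $\zeta_i-y_i\zeta_0$ act nilpotently.
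\end{corollary}

Thus each local dualisable module is stably isomorphic to one that is artinian over a power series ring of endomorphisms. Earlier explicit descriptions concern special cases, such as the idempotent modules for elementary abelian groups in \cite{Carlson}; see \cite{CI} for the abundance of local dualisable modules.

Since the thick tensor ideals of lattices are known, we can classify those of local dualisable objects.

\begin{theorem}\label{th:spectrum}
For each $\fp$ in $\Proj H^*(G,A)$ the comparison map
\[
\Spc\,(\gam_\fp\StMod(G,A))^{\mathrm d}\longrightarrow\Spec H^*(G,A)^\wedge_\fp
\]
is a homeomorphism. Cohomological support gives a bijection between the thick tensor ideals of dualisable objects and the specialisation closed subsets of the target.
\end{theorem}

For finite groups over a field this was asked in \cite[Question~8.8]{BIKP24} and proved in \cite{BIKP25}. It is new for finite group schemes over a field, and for finite groups over $\bbZ$. One might hope for the same conclusion in every noetherian category that is stratified by the endomorphism ring of its unit. Example~\ref{ex:abstract} shows that this is false.

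The Koszul object on classes of the form $\zeta_i-y_i\zeta_0$ is borrowed from the theory of generic points in \cite{BIKP18,BIKP19}. There the $y_i$ lie in a field extension and serve to make $\fp$ a closed point. Letting them lie in a complete local ring moves the completion at $\fp$ from the cohomology ring into the coefficients. After that, lattices can be constructed by successive approximation.

The paper is organised as follows. Section~\ref{se:rappels} recalls the results that we use. Section~\ref{se:complete} recognises lattices over a complete local ring, and Section~\ref{se:graph} constructs the passage from $A$ to $P$. Theorem~\ref{th:main} is proved in Sections~\ref{se:dualisable} and~\ref{se:regular}, and Theorem~\ref{th:spectrum} in Section~\ref{se:spectrum}. The counterexamples are in Section~\ref{se:examples}.

\section{Rappels: lattices and localisation}\label{se:rappels}

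Elements, ideals, spectra and completions of graded rings are understood in the graded sense. Throughout $R=H^*(G,A)$ and $\fp$ is a point of $\Proj R$. What we recall for $A$ applies equally to any commutative noetherian $A$-algebra.

\subsection*{Stable categories}
The $AG$-modules that are projective over $A$ form a Frobenius category. In its stable category, let $\stmod(G,A)$ be the subcategory of lattices and $\cat T_A=\StMod(G,A)$ the localising subcategory that it generates. This is the category $\StMod^{\mathrm{lf}}$ of \cite[\S\S2 and 4]{BBIKP}. It is a rigidly compactly generated tensor triangulated category, with product $\otimes_A$, unit $\one=A$, and a canonical action of $R$. Over a field it contains all modules. Unadorned $\Hom$ and $\End$ refer to these categories, and $(-)^\vee$ is the dual.

For a map $g\colon A\to A'$ of noetherian rings, base change $X\mapsto g^*X=X_{A'}$ is a tensor functor that preserves coproducts and lattices. It has a right adjoint $g_*$ satisfying the projection formula $g_*(g^*X\otimes Y)\cong X\otimes g_*Y$; see \cite[Theorem~1.3]{BDS}.

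Each $X$ in $\cat T_A$ has a complete resolution $\bft X$. This is a complex of projective $AG$-modules that is contractible over $A$, so its formation commutes with any base change. Its terms can be taken finitely generated when $X$ is a lattice. For a bounded complex $N$ of arbitrary $AG$-modules set
\[
\tExt^*(X,N)=H^*\Hom_{AG}(\bft X,N)\,.
\]
This is a cohomological functor on $\Db(\Mod AG)$. If the terms of $N$ lie in $\cat T_A$, then $N$ defines an object of $\cat T_A$ as in \cite{Ric89}, and $\tExt^*(X,N)=\Hom^*(X,N)$. In particular, morphisms between lattices are finitely generated over $A$ in each degree and commute with flat base change. Tate and ordinary cohomology agree in positive degrees, and hence after localising at $\fp$.

\subsection*{Cohomology}
The support of a lattice $L$ is the closed set
\[
\supp L=\{\fq\in\Proj R\mid\End^*(L)_\fq\neq0\}\,.
\]

\begin{theorem}\label{th:input}
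The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The $A$-algebra $R$ is finitely generated, and $H^*(G,N)$ is a finitely generated $R$-module for each finitely generated $AG$-module $N$.
\item For each map from $A$ to a field $K$, the map $R\otimes_AK\to H^*(G,K)$ induces a homeomorphism on spectra.
\item For lattices $L,L'$ one has $\supp(L\otimes L')=\supp L\cap\supp L'$. If $\supp L\subseteq\supp L'$, then $L$ lies in the thick tensor ideal of $\stmod(G,A)$ generated by $L'$.
\end{enumerate}
\end{theorem}

Part (1) is due to van der Kallen \cite{vdK}. Part (2) is proved in \cite[\S6]{BBIKP} for residue fields. The general case follows by applying this to a noetherian local ring that is flat over $A$ and has residue field $K$; such a ring exists by \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Part (3) is the computation in \cite{BBIKP} of the Balmer spectrum of the bounded derived category of lattices, read modulo perfect complexes.

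\subsection*{Koszul objects and local cohomology}
The references here are \cite{BIK08} and \cite[\S\S2--3]{BIKP24}. For $r\in R$ let $\kos Xr$ be the cone of $r\colon\Sigma^{-|r|}X\to X$. Iterating over generators of an ideal $\fa$ gives $\kos X\fa\cong X\otimes\kos\one\fa$, and the dual of $\kos\one\fa$ is a shift of itself. The objects on which $\fa$ acts nilpotently form a thick tensor ideal containing all $\kos X\fa$. Moreover
\begin{equation}\label{eq:koszul}
\thick(\kos X\fa)=\thick(X)\quad\text{when $\fa$ acts nilpotently on $X$.}
\end{equation}

The functor $\gam_{V(\fa)}$ is right adjoint to the inclusion of the $\fa$-torsion objects. It is given by tensoring with the fibres of the maps $\one\to\one[r^{-1}]$, for $r$ in a generating set of $\fa$, so it commutes with base change. The object $\gam_{V(\fa)}X$ lies in the localising subcategory generated by $\kos X\fa$. The objects $\kos C\fa$, with $C$ a lattice, are compact generators for the $\fa$-torsion objects.

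Localisation at $\fp$ is given by $X_\fp=X\otimes\one_\fp$. The fibre of $\one\to\one_\fp$ lies in the localising subcategory generated by the $\kos Cs$ with $C$ a lattice and $s\notin\fp$. Set
\[
\gam_\fp X=\gam_{V(\fp)}X_\fp\qquad\text{and}\qquad e=\gam_\fp\one\,.
\]
Then $\gam_\fp\cat T_A=e\otimes\cat T_A$ is tensor triangulated with unit $e$, and in it the objects $\gam_\fp C$ are dualisable. The objects $\kos{C_\fp}\fp$ are dualisable compact generators, and
\begin{equation}\label{eq:generators}
\Hom^*(\kos{C_\fp}\fp,\gam_\fp X)\cong\Hom^*(\kos C\fp,X)_\fp\,.
\end{equation}
Each compact object of $\gam_\fp\cat T_A$ is a direct summand of $C_\fp$ for some lattice $C$. As in \cite{BIKP24}, an object $M$ of $\gam_\fp\cat T_A$ has \emph{finite length} if $\Hom^*(X,M)$ has finite length over $R_\fp$ for each compact $X$ in $\gam_\fp\cat T_A$.

The next two lemmas are well known; for the first see \cite[\S2]{MS}.

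\begin{lemma}\label{le:dualisable}
An object $M$ of $\gam_\fp\cat T_A$ is dualisable if and only if $C\otimes\kos M\fp$ is compact in $\gam_\fp\cat T_A$ for each lattice $C$.
\end{lemma}

\begin{proof}
The condition says that $M\otimes-$ preserves compact objects. Equivalently, its right adjoint $\fHom(M,-)$ on $\gam_\fp\cat T_A$ preserves coproducts, which is so when $M$ is dualisable. Conversely, the map $\fHom(M,e)\otimes Y\to\fHom(M,Y)$ is invertible for dualisable $Y$, and hence on a set of generators. If both sides preserve coproducts, it is invertible for all $Y$.
\end{proof}

A module is \emph{stably finite dimensional} if it is the direct sum of a finite dimensional module and a projective one.

\begin{lemma}\label{le:socle}
A module $Z$ over a finite dimensional self-injective algebra is stably finite dimensional if and only if the space of stable maps $V\to Z$ is finite dimensional for each simple, equivalently each finite dimensional, module $V$. This holds precisely when $Z$ is compact in the stable category.
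\end{lemma}

\begin{proof}
After splitting off a maximal projective submodule, we may assume that $Z$ has no non-zero projective summand. If a non-zero map from a simple module $V$ to $Z$ factored through a projective, it would extend to an embedding of the injective hull of $V$. So the condition on simple modules makes the socle of $Z$, and hence $Z$, finite dimensional. The remaining implications are clear.
\end{proof}

\subsection*{\texorpdfstring{$\pi$}{Pi}-points}
By a \emph{$\pi$-point} of $G$ we mean a map from $A$ to a field $K$ of characteristic $p>0$, together with a $\pi$-point $\alpha\colon K[t]/(t^p)\to KG$ of $G_K$ in the sense of \cite{FP}. Restriction along $\alpha$, taken modulo nilpotent elements, maps $H^*(G,K)$ to a polynomial ring $K[u]$. The kernel is a closed point $\fr$ of $\Proj H^*(G,K)$, and $\alpha$ \emph{represents} $\fp$ if $\fr$ contracts to $\fp$. Each $\fp$ is represented, by Theorem~\ref{th:input}(2) and \cite{FP}; note that there is no higher cohomology over a field of characteristic zero. Writing $\alpha_*K=KG\otimes_{K[t]/(t^p)}K$, one has by \cite[Lemma~9.4]{BIKP24} that
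\begin{equation}\label{eq:alpha}
\thick(\alpha_*K)=(\gam_\fr\StMod KG)^{\mathrm c}\,.
\end{equation}

\section{Lattices over complete local rings}\label{se:complete}

In this section $(P,\fm,F)$ is a complete noetherian local $A$-algebra, and $\gam_\fm$ denotes the $\fm$-torsion functor on $\cat T_P$. Base change to $F$ turns $\gam_\fm Z\to Z$ into an isomorphism. We identify the objects $\gam_\fm L$ with $L$ a lattice, in the spirit of Grothendieck's existence theorem.

\begin{lemma}\label{le:nakayama}
If $Z\in\cat T_P$ is $\fm$-torsion and $Z_F=0$ in $\cat T_F$, then $Z=0$.
\end{lemma}

\begin{proof}
Fix a lattice $C$. Then $D=\Hom_{PG}(\bft C,Z)$ is a complex of projective $P$-modules, and $D\otimes_PF$ computes $\Hom^*(C_F,Z_F)=0$. Hence $D\otimes_PN$ is acyclic for each module $N$ of finite length, and then for each bounded complex $N$ with finite length homology. Taking for $N$ the Koszul complex on generators of $\fm$ gives $\Hom^*(C,\kos Z\fm)=0$. Thus $\kos Z\fm=0$, and so $Z\cong\gam_\fm Z=0$.
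\end{proof}

\begin{lemma}\label{le:faithful}
The functor $\gam_\fm$ is fully faithful on $\stmod(G,P)$.
\end{lemma}

\begin{proof}
Let $L,L'$ be lattices. The cone of $\gam_\fm L\to L$ lies in the localising subcategory generated by the objects $C[x^{-1}]$, with $C$ a lattice and $x\in\fm$. Each $P$-module $H=\Hom^i(C,L')$ is finitely generated, hence $x$-adically complete. So $\lim$ and $\lim^1$ vanish on the tower $\cdots\xrightarrow xH\xrightarrow xH$, and the Milnor sequence gives $\Hom^*(C[x^{-1}],L')=0$. Therefore
\[
\Hom^*(L,L')\cong\Hom^*(\gam_\fm L,L')\cong\Hom^*(\gam_\fm L,\gam_\fm L')\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:existence}
An $\fm$-torsion object $Z$ of $\cat T_P$ is isomorphic to $\gam_\fm L$ for some lattice $L$ if and only if $Z_F$ is stably finite dimensional.
\end{proposition}

\begin{proof}
The condition is necessary, as $(\gam_\fm L)_F\cong L_F$. Conversely, write the module $Z_F$ as $N\oplus Q_0$ with $N$ finite dimensional and $Q_0$ projective. Idempotents lift from $FG$ to $PG$, so $Q_0=Q_F$ for a projective $PG$-module $Q$. Lift the inclusion of $Q_0$ to a map $Q\to Z$, and let $W$ be the cokernel.

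For each $j$, the map $Q/\fm^jQ\to Z/\fm^jZ$ is a map of free modules over the artinian local ring $P/\fm^j$, and it is injective modulo $\fm$. Thus it is split injective over this ring, and $W/\fm^jW$ is free of rank $\dim_FN$. It follows that $L=\lim_jW/\fm^jW$ is a lattice with $L_F\cong N$. The map $Z\to L$ reduces modulo $\fm$ to the projection $Z_F\to N$, which is a stable isomorphism. By Lemma~\ref{le:nakayama}, applied to the cone of $\gam_\fm Z\to\gam_\fm L$, we have $Z\cong\gam_\fm L$.
\end{proof}

\section{The graph of a point}\label{se:graph}

We now attach a complete local ring $P$ to $\fp$ and construct a functor from $\gam_\fp\cat T_A$ to $\cat T_P$ that has a left inverse. The notation is kept for the rest of the paper.

\subsection*{Coordinates}
Choose an even $d>0$ such that $R^d$ generates the $A$-algebra $\bigoplus_iR^{di}$. Choose generators $\zeta_0,\dots,\zeta_n$ of the $A$-module $R^d$ with $\zeta_0\notin\fp$. The map
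\[
B=A[y_1,\dots,y_n]\longrightarrow R[\zeta_0^{-1}]^0\,,\qquad y_i\longmapsto\zeta_i/\zeta_0\,,
\]
is surjective, and each graded piece of $R[\zeta_0^{-1}]$ is finitely generated over $B$. Let $\fn\subset B$ be the preimage of $\fp R[\zeta_0^{-1}]$, and let $(P,\fm,F)$ be the completion of $B_\fn$. The map $f\colon A\to P$ is flat, so $H^*(G,P)=R\otimes_AP$.

For each $r\in R$ the element $r^d/\zeta_0^{|r|}$ has degree zero. It follows that $R[\zeta_0^{-1}]\otimes_BB_\fn=R_\fp$, and that the radical of $\fn R_\fp$ is $\fp R_\fp$. Hence $R[\zeta_0^{-1}]\otimes_BP$ is the completion $\Rh=R^\wedge_\fp$. Set
\[
\theta_i=\zeta_i-y_i\zeta_0\in H^d(G,P)\,,\qquad\theta=(\theta_1,\dots,\theta_n)\,,\qquad S=H^*(G,P)[\zeta_0^{-1}]\,.
\]
Then
\begin{equation}\label{eq:graph}
S/\theta S\cong R[\zeta_0^{-1}]\otimes_BP\cong\Rh\,.
\end{equation}
Geometrically, $\theta$ cuts out the graph of the map $\Spec\Rh^0\to\Proj R$.

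The rings $S_j=S/\theta^jS$ are nilpotent thickenings of $\Rh$. So they are graded local, with the same residue field as $R_\fp$, and the elements of $R\setminus\fp$ are units in them. The ideals $\fp S_j$ and $\fm S_j$ both have the maximal ideal as their radical.

\begin{lemma}\label{le:length}
A graded $S_j$-module has finite length over $R_\fp$ if and only if each of its graded pieces has finite length over $P$.
\end{lemma}

\begin{proof}
Either condition implies finite length over $S_j$; for the second, use that $\zeta_0$ is a unit of positive degree. The simple $S_j$-modules are the shifts of $R_\fp/\fp R_\fp$. They are simple over $R_\fp$, and their graded pieces have dimension at most one over $F$. So finite length over $S_j$ implies both conditions.
\end{proof}

\subsection*{Objects on the graph}
We say that $Z\in\cat T_P$ \emph{lies on the graph} if $\theta$ acts nilpotently on it. These objects form a thick tensor ideal. It contains the lattice
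\[
\kappa=\kos\one{(\theta_1,\dots,\theta_n)}\,,
\]
which comes with a map $\one\to\kappa$.

\begin{lemma}\label{le:graph}
Suppose that $Z\in\cat T_P$ lies on the graph.
\begin{enumerate}[\quad\rm(1)]
\item The action of $H^*(G,P)$ on $Z$ factors through $S_j$ for $j\gg0$.
\item One has $\thick(\kos Z\fp)=\thick(\kos Z\fm)$.
\item One has $f^*(\one_\fp)\otimes Z\cong Z$ and $f^*e\otimes Z\cong\gam_\fm Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice $\kos\one{(\zeta_0,\dots,\zeta_n)}$ has empty support, so it is zero by Theorem~\ref{th:input}(3). All the $\zeta_i$ act nilpotently on $\kos Z{\zeta_0}$, so this object is zero by \eqref{eq:koszul}. Thus $\zeta_0$ acts invertibly on $Z$.

(2) By (1), the ideal $\fp$ acts nilpotently on $\kos Z\fm$, and $\fm$ acts nilpotently on $\kos Z\fp$. By \eqref{eq:koszul}, both generate the same thick subcategory as $Z\otimes\kos\one\fp\otimes\kos\one\fm$.

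(3) By (1), $\kos Zs=0$ for each $s\in R\setminus\fp$, which gives the first isomorphism. Hence $f^*e\otimes Z\cong\gam_{V(\fp)}Z$. Again by (1), an object on the graph is $\fp$-torsion if and only if it is $\fm$-torsion. So $\gam_{V(\fp)}Z\cong\gam_\fm\gam_{V(\fp)}Z\cong\gam_{V(\fp)}\gam_\fm Z\cong\gam_\fm Z$.
\end{proof}

\subsection*{A functor with a left inverse}
Define an exact $R$-linear functor
\[
\Phi\colon\cat T_A\longrightarrow\cat T_P\,,\qquad\Phi X=f^*X\otimes\kappa\,.
\]
Its values lie on the graph. Lemma~\ref{le:graph}(3) gives
\begin{equation}\label{eq:Phi}
\Phi(X_\fp)\cong\Phi X\qquad\text{and}\qquad\Phi(\gam_\fp X)\cong\gam_\fm\Phi X\,.
\end{equation}

\begin{proposition}\label{pr:retract}
For $M$ in $\gam_\fp\cat T_A$ the natural map $M\to f_*\Phi M$ is an isomorphism. In particular $\Phi$ is faithful on $\gam_\fp\cat T_A$.
\end{proposition}

\begin{proof}
Let $C$ be an $AG$-lattice. Set $N=\Hom^*(C,\one)$ and $N'=N[\zeta_0^{-1}]$. By flatness,
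\[
\Hom^*(C_P,\one)[\zeta_0^{-1}]\cong N'\otimes_AP\cong N'[y_1,\dots,y_n]\otimes_BP\,.
\]
The elements $y_i-\zeta_i/\zeta_0$ are monic in distinct variables. So they form a weakly regular sequence on $N'[y_1,\dots,y_n]$, with quotient $N'$. As $P$ is flat over $B$, the sequence $\theta_1,\dots,\theta_n$ is weakly regular on $N'\otimes_AP$, with quotient $N'\otimes_BP$. Therefore the long exact sequences of the $n$ cones defining $\kappa$ become short exact after inverting $\zeta_0$. Since $\zeta_0$ is already invertible on $\kappa$, we obtain
\[
\Hom^*(C,f_*\kappa)\cong\Hom^*(C_P,\kappa)\cong N'\otimes_BP\cong N\otimes_R\Rh\,.
\]
Under this isomorphism, $\one\to f_*\kappa$ induces the canonical map $N\to N\otimes_R\Rh$.

Now replace $C$ by $\kos C\fp$. Then $N$ is annihilated by a power of $\fp$, so the canonical map becomes bijective after localising at $\fp$. By \eqref{eq:generators}, the cone $W$ of $\one\to f_*\kappa$ satisfies $\gam_\fp W=0$. Hence $M\otimes W=0$, and the projection formula gives $M\cong M\otimes f_*\kappa\cong f_*\Phi M$.
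\end{proof}

\begin{lemma}\label{le:lattice-fl}
If $L$ is a $PG$-lattice on the graph, then $f_*\gam_\fm L$ belongs to $\gam_\fp\cat T_A$ and has finite length.
\end{lemma}

\begin{proof}
Lemma~\ref{le:graph}(3) and the projection formula give $f_*\gam_\fm L\cong\gam_\fp f_*L$. For an $AG$-lattice $C$, we get from \eqref{eq:generators} that
\[
\Hom^*(\kos{C_\fp}\fp,\gam_\fp f_*L)\cong\Hom^*(\kos{C_P}\fp,L)\,.
\]
This $S_j$-module is annihilated by a power of $\fp$, and hence by a power of $\fm$. Its graded pieces are finitely generated over $P$, so Lemma~\ref{le:length} applies.
\end{proof}

\section{Dualisable objects}\label{se:dualisable}

Here is the part of Theorem~\ref{th:main} that holds for every $A$, with one further condition. Note that $\kappa\otimes_AM=\Phi M$.

\begin{theorem}\label{th:general}
For $M$ in $\gam_\fp\cat T_A$, conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{th:main} are each equivalent to
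\begin{enumerate}[\quad\rm(1)]
\item[$(*)$] the $FG$-module $(\Phi M)_F$ is stably finite dimensional.
\end{enumerate}
When they hold, the lattice $L$ in {\rm(3)} is unique up to stable isomorphism and lies on the graph. Moreover $M\cong f_*\gam_\fm L$, and $M$ has finite length.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$$(*)$: By Lemma~\ref{le:dualisable} the object $\kos M\fp$ is compact in $\gam_\fp\cat T_A$, so it is a summand of $C_\fp$ for some lattice $C$. By \eqref{eq:Phi}, the object $\kos{(\Phi M)}\fp$ is a summand of $C_P\otimes\kappa$, and hence compact in $\cat T_P$. The same is true of $\kos{(\Phi M)}\fm$, by Lemma~\ref{le:graph}(2). The base change of the latter to $F$ is compact and has $(\Phi M)_F$ as a summand. Now use Lemma~\ref{le:socle}.

$(*)$$\Rightarrow$(3): The object $\Phi M$ is $\fm$-torsion by \eqref{eq:Phi}, so Proposition~\ref{pr:existence} applies.

(3)$\Rightarrow$(1): The object $\kos{(\Phi M)}\fm\cong\kos L\fm$ is compact in $\cat T_P$. Hence so is $\Phi(\kos M\fp)$, by Lemma~\ref{le:graph}(2). For a lattice $C$ and $Y$ in $\gam_\fp\cat T_A$, Proposition~\ref{pr:retract} gives
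\begin{align*}
\Hom(C\otimes\kos M\fp,Y)&\cong\Hom(C_P\otimes f^*(\kos M\fp),f^*Y\otimes\kappa)\\
&\cong\Hom(C_P\otimes f^*(\kos M\fp)\otimes\kappa^\vee,f^*Y)\,.
\end{align*}
As $\kappa^\vee$ is a shift of $\kappa$, the first argument in the last line is compact. So this functor of $Y$ preserves coproducts, and $M$ is dualisable by Lemma~\ref{le:dualisable}.

$(*)$$\Leftrightarrow$(2): The map $R\to K[u]$ given by $\alpha$ has kernel $\fp$. It sends $\zeta_i/\zeta_0$ to a scalar $a_i\in K$, and the map $B\to K$ with $y_i\mapsto a_i$ has kernel $\fn$. So $K$ is an extension of $F$, and $\kappa_K$ is the Koszul object on the classes $\theta_i=\zeta_i-a_i\zeta_0$.

For a finite dimensional $FG$-module $V$ and any $FG$-module $Z$ one has $\Hom(V_K,Z_K)\cong K\otimes_F\Hom(V,Z)$. By Lemma~\ref{le:socle}, condition $(*)$ therefore holds if and only if $M_K\otimes\kappa_K$ is stably finite dimensional. By the same lemma and the self-duality of $\kappa_K$, this means that $\Hom^*(\kos V\theta,M_K)$ is finite dimensional in each degree, for each finite dimensional $KG$-module $V$.

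The classes $\zeta_i-a_i\zeta_0$ vanish at no more than one point of $\Proj(R\otimes_AK)$, since this is a closed subscheme of $\mathbb P^n_K$. They vanish at $\fr$. So by Theorem~\ref{th:input}(2), their zero set in $\Proj H^*(G,K)$ is $\{\fr\}$. Thus the objects $\kos V\theta$ generate $(\gam_\fr\StMod KG)^{\mathrm c}$ as a thick subcategory, and so does $\alpha_*K$ by \eqref{eq:alpha}. Consequently $(*)$ holds if and only if
\[
\Hom^*(\alpha_*K,M_K)\cong\Hom^*(K,\alpha^*M_K)
\]
is finite dimensional in each degree. By Lemma~\ref{le:socle} this is (2).

Finally, Lemma~\ref{le:faithful} shows that $L$ is unique. It also shows that $\theta$ acts nilpotently on $L$, since it does so on $\gam_\fm L\cong\Phi M$. The remaining claims follow from Proposition~\ref{pr:retract} and Lemma~\ref{le:lattice-fl}.
\end{proof}

\section{Regular coefficients}\label{se:regular}

The extra ingredient over a regular ring is that $AG$-lattices generate enough of the derived category of $PG$.

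\subsection*{Generation}
Let $\cat E$ be the thick subcategory of $\Db(\rmod PG)$ generated by the modules $C_P$, where $C$ is an $AG$-lattice.

\begin{lemma}\label{le:generation}
If $A$ is regular, then $\cat E$ contains all modules of finite length. If $A$ is also excellent, then $\cat E=\Db(\rmod PG)$.
\end{lemma}

\begin{proof}
A finitely generated $AG$-module $C$ has finite projective dimension over $A$, so a high syzygy of it is a lattice. As $f$ is flat, $C_P$ lies in $\cat E$.

Let $\fQ$ be a prime of $P$ lying over $\fq\subset A$, and suppose that $O=P_\fQ/\fq P_\fQ$ is geometrically regular over $k(\fq)$. We claim that each simple $P_\fQ G$-module lies in the thick subcategory generated by the localisation of $\cat E$ at $\fQ$. Let $\Lambda$ be the quotient of $k(\fq)G$ by its radical, and let $C$ be the image of $AG$ in $\Lambda$. Each simple $P_\fQ G$-module is a module over
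\[
\Lambda\otimes_{k(\fq)}O\cong C\otimes_AP_\fQ\,.
\]
This ring is a product of Azumaya algebras over the regular rings $k'\otimes_{k(\fq)}O$, where $k'$ runs through the centres of the simple factors of $\Lambda$. So it has finite global dimension, and the claim follows.

For $\fQ=\fm$ the ring $O$ is the completion of a local ring of $k(\fq)[y_1,\dots,y_n]$, and this is geometrically regular. That proves the first assertion.

If $A$ is excellent, then so is $B$. Hence $B_\fn\to P$ is a regular map, and so is $f$; see \cite[\S32]{Mat}. The claim then applies to every $\fQ$, and we conclude by the local-global principle of \cite{BIK15}, as follows. Suppose that $N$ is non-zero in the $P$-linear category $\cat Q=\Db(\rmod PG)/\cat E$. Choose $\fQ$ minimal over the annihilator of its identity morphism. In the central localisation $\cat Q_\fQ$ the object $N$ is non-zero and $\fQ$ acts nilpotently on it, so $\kos N\fQ\neq0$ there. But the functor from $\Db(\rmod PG)$ to $\cat Q_\fQ$ factors through $\Db(\rmod P_\fQ G)$, where $\kos N\fQ$ has finite length homology. This contradicts the claim.
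\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given Theorem~\ref{th:general}, and as (5)$\Rightarrow$(1) is clear, two implications remain.

(4)$\Rightarrow$(1) for $A$ regular: Set $Z=\Phi M$. For each $AG$-lattice $C$, Proposition~\ref{pr:retract} gives
\[
\Hom^*(C_P,\kos Z\fp)\cong\Hom^*(C,\kos M\fp)\,.
\]
Up to a shift this is $\Hom^*(\kos{C_\fp}\fp,M)$, so it has finite length over $R_\fp$. By Lemmas~\ref{le:length} and~\ref{le:graph}(2), each graded piece of $\Hom^*(C_P,\kos Z\fm)$ has finite length over $P$.

Consider the cohomological functor
\[
h(N)=\tExt^*(P,N\otimes_PZ)\qquad\text{on }\Db(\rmod PG)\,.
\]
We have just seen that $h(\kos N\fm)$ has finite length in each degree when $N=C_P^\vee$. So the same holds for all $N$ in $\cat E$. Let $V$ be a finite dimensional $FG$-module. Its dual $V^\vee$ lies in $\cat E$ by Lemma~\ref{le:generation}, and it is a summand of $\kos{V^\vee}\fm$. Therefore $h(V^\vee)\cong\Hom^*(V,Z_F)$ is finite dimensional in each degree. By Lemma~\ref{le:socle}, condition $(*)$ of Theorem~\ref{th:general} holds.

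(1)$\Rightarrow$(5) for $A$ regular and excellent: Write $M\cong f_*\gam_\fm L$ with $L$ on the graph. By Lemma~\ref{le:generation}, $L$ lies in the thick subcategory of $\stmod(G,P)$ generated by the $C_P$. Also $L$ lies in $\thick(L\otimes\kappa)$, by \eqref{eq:koszul}. So $L$ is in the thick subcategory generated by the $\Phi C$. It remains to apply $f_*\gam_\fm$, since $f_*\gam_\fm\Phi C\cong\gam_\fp C$ by \eqref{eq:Phi} and Proposition~\ref{pr:retract}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:field}]
By Theorem~\ref{th:main} and Lemma~\ref{le:lattice-fl}, the dualisable objects are precisely the $f_*\gam_\fm L$ with $L$ a lattice on the graph. Over a field $f_*$ is restriction of scalars. The ring $P$ is regular, of dimension $c$ say. The object $\gam_\fm L$ is defined by the bounded complex $L\otimes_PT$, where $T$ is the telescope complex of free modules resolving the stable Koszul complex on $\fm$. The only cohomology of $T$ is $H^c_\fm(P)\cong E$. Hence $f_*\gam_\fm L\cong\Omega^c(L\otimes_PE)\cong(\Omega^cL)\otimes_PE$ in $\StMod kG$. The lattices on the graph are closed under shifts, so the result follows.
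\end{proof}

\subsection*{Singular points}
The hypothesis for (4)$\Rightarrow$(1) is necessary, whatever the group scheme.

\begin{proposition}\label{pr:singular}
Set $\fq=\fp\cap A$. If $A_\fq$ is not regular, then $\gam_\fp\cat T_A$ contains an object of finite length that is not dualisable.
\end{proposition}

\begin{proof}
Let $N$ be a bounded complex of $A$-modules with trivial $G$-action. The functor $\tExt^0(-,N)$ on $\cat T_A$ is cohomological and takes coproducts to products. So it is represented by an object $[N]$, which is functorial for $N$ in $\Db(\Mod A)$. Set $X=[A/\fq]$ and $M=\gam_\fp X$. For each lattice $C$, the $R_\fp$-module $\Hom^*(C,X)_\fp\cong\Ext^*_{AG}(C,A/\fq)_\fp$ is finitely generated, by Theorem~\ref{th:input}(1). Replacing $C$ by $\kos C\fp$ and using \eqref{eq:generators}, we see that $M$ has finite length.

Write $g\colon A\to F$, and let $Q$ be a resolution of $A/\fq$ by finitely generated free $A$-modules. Fix $j\ge1$, and let $V$ be the complex with zero differential formed by the spaces $\Tor^A_i(A/\fq,F)$ for $0\le i<j$. These are all non-zero, since $A_\fq$ is not regular. Choose a chain map $Q_F\to V$ inducing the identity on them. It yields morphisms
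\[
Q_{\le j}\longrightarrow A/\fq\longrightarrow V\qquad\text{in }\Db(\Mod A)\,.
\]
Now $[Q_{\le j}]$ is the object defined by the complex of lattices $Q_{\le j}$. Also $[V]\cong g_*V$, because complete resolutions commute with base change. Adjunction thus gives morphisms $(Q_{\le j})_F\to X_F\to V$ in $\cat T_F$. Their composite is the restriction of the chosen chain map, so it is a split epimorphism.

It follows that $V\otimes\kappa_F$ is a summand of $X_F\otimes\kappa_F$, which is $(\Phi M)_F$ by \eqref{eq:Phi}. We have $\kappa\neq0$, since $\Hom^*(\one,\kappa)\cong\Rh$ by the proof of Proposition~\ref{pr:retract}. So $\kappa_F\neq0$, by Lemmas~\ref{le:nakayama} and~\ref{le:faithful}. As $j$ is arbitrary, $(\Phi M)_F$ decomposes into arbitrarily many stably non-zero summands, and condition $(*)$ of Theorem~\ref{th:general} fails.
\end{proof}

\section{Balmer spectrum}\label{se:spectrum}

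The ring $A$ is again arbitrary. Let $\cat D$ be the category of dualisable objects in $\gam_\fp\cat T_A$. The $\fp$-localisation of $\cat T_A$ is noetherian over $R_\fp$, so there is an isomorphism of $R$-algebras $\End^*(e)\cong\Rh$; see \cite[\S5]{BIKP24} or \cite[\S3]{MS}. For $M$ in $\cat D$ set
\[
\supp M=\{\fq\in\Spec\Rh\mid\End^*(M)_\fq\neq0\}\,.
\]
This is the closed set defined by the annihilator of the identity of $M$.

Theorem~\ref{th:general}, Lemma~\ref{le:faithful} and Proposition~\ref{pr:retract} provide a faithful $R$-linear functor
\[
L\colon\cat D\longrightarrow\stmod(G,P)\qquad\text{with}\qquad\gam_\fm L(M)\cong\Phi M\,.
\]
The support of $L(M)$ lies in the zero set of $\theta$ in $\Proj H^*(G,P)$. The class $\zeta_0$ vanishes nowhere on this set, so \eqref{eq:graph} identifies it with $\Spec\Rh$.

\begin{lemma}\label{le:support}
For each $M$ in $\cat D$ one has $\supp M=\supp L(M)$.
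\end{lemma}

\begin{proof}
A closed subset of $\Spec\Rh$ is determined by the elements of $\Rh^0$ that vanish on it, because $\zeta_0$ is a unit of positive degree. The map $P\to\Rh^0$, written $a\mapsto\bar a$, is surjective. So it suffices to show that $\bar a$ acts nilpotently on $M$ if and only if $a$ acts nilpotently on $L(M)$.

The ring $U=\End^0(L(M))$ is a finite $P$-algebra. The central nilpotent elements $\theta_i/\zeta_0$ generate a nilpotent ideal $J$ in it. There are two ring homomorphisms $\sigma,\tau\colon P\to U/J$, namely the structure map $\sigma$ and the map $\tau(a)=L(\bar a\cdot\mathrm{id}_M)$. Since $L$ is $R$-linear, they agree on $A$, and $\tau(y_i)=\zeta_i/\zeta_0=\sigma(y_i)$. So they agree on $B_\fn$. For each $j$ one has $P=B_\fn+\fn^jP$, and therefore $\sigma-\tau$ takes values in $\fm^j(U/J)$. Thus $\sigma=\tau$, by Krull's intersection theorem. As $J$ is nilpotent and $L$ is faithful, the assertion follows.
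\end{proof}

In other words, on viewing $\Spec\Rh$ as a closed subset of $\Spec P$, the support of $M$ is the locus where the lattice $L(M)$ is not projective.

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
Let $M,N$ be in $\cat D$. The isomorphism $\Phi M\otimes\Phi N\cong\Phi(M\otimes N)\otimes\kappa$ and Lemma~\ref{le:faithful} give
\[
L(M)\otimes L(N)\cong L(M\otimes N)\otimes\kappa\,.
\]
By \eqref{eq:koszul}, tensoring with $\kappa$ does not change the support of a lattice on the graph. So Lemma~\ref{le:support} and Theorem~\ref{th:input}(3), applied over $P$, yield
\[
\supp(M\otimes N)=\supp M\cap\supp N\,.
\]
For $r\in\Rh$ we have $\supp(\kos er)=V(r)$, since $r$ acts nilpotently on $\kos er$ and $\Hom^*(e,\kos er)$ contains $\Rh/r\Rh$. Hence every closed subset is a support.

Suppose that $\supp M\subseteq\supp N$. We claim that $M$ lies in the thick tensor ideal of $\cat D$ generated by $N$. By Lemma~\ref{le:support} and Theorem~\ref{th:input}(3), $L(M)$ lies in the thick subcategory generated by the $L(N)\otimes C$, with $C$ a $PG$-lattice. Applying $f_*\gam_\fm$ shows that $M$ lies in the thick subcategory generated by the objects
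\[
f_*(\Phi N\otimes C)\cong N\otimes f_*(\kappa\otimes C)\,.
\]
The second factor need not be dualisable, so we use a standard nilpotence argument. Let $\xi\colon Y\to e$ be the fibre of the coevaluation $e\to N^\vee\otimes N$; then $\xi\otimes N=0$. The objects $W$ of $\gam_\fp\cat T_A$ with $\xi^{\otimes j}\otimes W=0$ for some $j$ form a thick tensor ideal \cite[\S2]{Bal10}. It contains $N$, and hence also $M$. So $M$ is a summand of $\cone(\xi^{\otimes j})\otimes M$ for some $j$. By the octahedral axiom, $\cone(\xi^{\otimes j})$ lies in the thick tensor ideal of $\cat D$ generated by $\cone\xi\cong N^\vee\otimes N$. This proves the claim.

The space $\Spec\Rh$ is noetherian, so these facts give the asserted bijection between thick tensor ideals and specialisation closed subsets. By \cite[Theorem~5.2]{Bal05} it comes from a homeomorphism $\Spec\Rh\to\Spc\cat D$. This takes $V(r)$ to the Balmer support of $\kos er$, so it is inverse to the comparison map of \cite{Bal10}.
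\end{proof}

\section{Examples}\label{se:examples}

\subsection*{Dualisable objects that are not built from lattices}
Suppose that we may take $n=0$ in Section~\ref{se:graph}, and that $\fq=\fp\cap A$ is a maximal ideal. Then $P$ is the $\fq$-adic completion of $A$, and $\Phi=f^*$.

\begin{lemma}\label{le:exotic}
In this situation, each $PG$-lattice $L$ is of the form $L(M)$ for some $M$ in $\cat D$. If $M$ satisfies condition {\rm(5)} of Theorem~\ref{th:main}, then $L$ lies in the thick subcategory of $\stmod(G,P)$ generated by the $C_P$, with $C$ an $AG$-lattice.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:retract}, $f^*$ is fully faithful on $\gam_\fp\cat T_A$, so its essential image is a localising subcategory. The Koszul complex $\kos L\fm$ is a bounded complex of flat $A$-modules with finite length homology. Thus it is perfect over $A$, and so quasi-isomorphic to a bounded complex $C$ of $AG$-lattices \cite[\S2]{BBIKP}. Then $C_P\cong\kos L\fm$, and $\Phi(\gam_\fp C)\cong\kos L\fm$ by \eqref{eq:Phi}. Hence $\gam_\fm L\cong\Phi M$ for some $M$ in $\gam_\fp\cat T_A$, and $M$ is dualisable by Theorem~\ref{th:general}. The last assertion follows from \eqref{eq:Phi} and Lemma~\ref{le:faithful}.
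\end{proof}

So to violate (1)$\Rightarrow$(5), it suffices to find an exact functor on $\stmod(G,P)$ that annihilates each $C_P$ but is not zero. The first example is excellent but not regular, and the second is regular but not excellent.

\begin{example}
Let $k$ have characteristic two, $A=k[t,\eps]/(\eps^2)$, and $G=\langle g\rangle$ of order two. Then $R$ is a polynomial ring over $A$ in one variable. Take $\fq=(t,\eps)$, so that $P=k[[t]][\eps]/(\eps^2)$. Choose $\phi\in k[[t]]$ transcendental over $k(t)$, and set
\[
w=g-1-\phi\eps\,.
\]
Then $P[t^{-1}]G=k((t))[\eps,w]/(\eps^2,w^2)$. Inverting $t$ and restricting to $k((t))[w]/(w^2)$ therefore defines an exact functor on $\stmod(G,P)$.

Let $C$ be an $AG$-lattice of rank $m$. On the $2m$-dimensional space $C\otimes_{k[t]}k(t)$ the operator $\eps$ has rank $m$. So some $m\times m$ minor of $g-1-\lambda\eps$ is a non-zero polynomial in $\lambda$ over $k(t)$. It does not vanish at $\phi$. Hence $w$ acts freely on $C_P[t^{-1}]$, and the functor annihilates $C_P$. It does not annihilate the rank one lattice on which $g$ acts by $1+\phi\eps$, for there $w$ acts as zero.
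\end{example}

\begin{example}
Let $k$ have characteristic $p>0$. Choose $b\in1+tk[[t]]$ transcendental over $k(t)$, and set $a=b^p$. Then $A=k[[t]]\cap k(t,a)$ is a discrete valuation ring with completion $P=k[[t]]$; this is the classical non-excellent example of F.~K.~Schmidt. The unit $a$ defines a commutative extension of $\bbZ/p$ by $\mu_p$, as in \cite[\S8.7]{KM}. Its Cartier dual $G$ has group algebra
\[
AG=\prod_{i=0}^{p-1}A[x]/(x^p-a^i)\,.
\]
The trivial module belongs to the factor with $i=0$, so $R\cong A\otimes_kH^*(\bbZ/p,k)$. Take $\fq=(t)$.

Inverting $t$ and projecting to the factor with $i=1$ defines an exact functor from $\stmod(G,P)$ to the stable category of $k((t))[x]/(x-b)^p$. It annihilates each $C_P$, because $k(t,a)[x]/(x^p-a)$ is a field. It does not annihilate the rank one lattice in this factor on which $x$ acts by $b$.
\end{example}

\subsection*{Stratification does not determine the spectrum}
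The last example shows that Theorem~\ref{th:spectrum} has no analogue for arbitrary noetherian stratified categories.

\begin{example}\label{ex:abstract}
Let $k$ be a field, $O=k[[t]]$, and $\Lambda=O+txO[x]\subset O[x]$, graded by the degree in $x$. In the derived category of graded $\Lambda$-modules, let $\cat T$ be the localising subcategory generated by $\Lambda$ and the objects $\kos{\Lambda(j)}t$ for $j\in\bbZ$. It is a rigidly compactly generated tensor triangulated category with $\End^*(\one)=O$, and it is noetherian over $O$. It contains every $t$-torsion complex.

Both strata of $\cat T$ are minimal. The generic one is generated by its unit, whose graded endomorphism ring is the field $k((t))$. For the closed one, note that $\Lambda/t\Lambda$ is a square-zero extension of $k$ by a sum of twists of $k$. So a non-zero $t$-torsion object $X$ satisfies $X\otimes^{\mathbf L}_\Lambda k\neq0$, and this is a sum of shifted twists of $k$. The localising tensor ideal generated by $X$ thus contains all twists of $k$, and hence all $\kos{\Lambda(j)}t$. Therefore $\cat T$ is stratified by $O$.

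The objects $e_j=\gam_{(t)}\Lambda(j)$ are invertible in the closed stratum. As in Lemma~\ref{le:faithful}, one has $\Hom^*(e_i,e_j)=\Lambda_{j-i}$. Let $N$ be the cone of $\xi=tx\colon e_{-1}\to e_0$. Its cohomological support is all of $\Spec O$, since $\Hom^*(e_0,N)=O$. The objects on which $\xi$ is tensor nilpotent form a thick tensor ideal containing $N$; see \cite[\S2]{Bal10}. This ideal does not contain the unit $e_0$, as $\xi^{\otimes j}=t^jx^j\neq0$. So $N$ and $e_0$ have the same support but generate different thick tensor ideals.
\end{example}

\end{document}
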